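\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\k{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ns}{\mathbin{\#}}
\newcommand{\eps}{\varepsilon_0}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\PA}{\mathsf{PA}}
\DeclareMathOperator{\WO}{WO}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{The Specht problem for Lie algebras and the ordinal $\varepsilon_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a valuation on the free Lie algebra which takes values in the ordinal~$\eps$ and does not decrease under substitutions. We use it to show that the varieties of Lie algebras, or of groups, defined by multilinear commutator identities form an ordered set of length exactly~$\eps$. The finite basis theorem for such identities is equivalent to the well-foundedness of~$\eps$, and its finite form is true but unprovable in Peano arithmetic. It follows that the Specht problems for Lie, Jordan and Poisson algebras in characteristic zero have no positive solution within arithmetical comprehension.
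\end{abstract}
\maketitle

\section{Introduction}

\subsection{Description of results}
Buchberger's algorithm for commutative algebras terminates because polynomial rings are Noetherian. Dotsenko and Khoroshkin~\cite{DK} extended the algorithm to operads, where its output may be infinite. The most basic finiteness question in that setting is whether the ideals of a given operad are finitely generated. In characteristic zero this is the Specht problem: does every variety of algebras of a given type have a finite basis of identities?

For associative algebras the answer is positive, by a theorem of Kemer~\cite{Kemer}. There are positive results for finite-dimensional Lie algebras (Iltyakov~\cite{Iltyakov}) and for finitely generated Jordan algebras (Vais and Zelmanov~\cite{VZ}). There are counterexamples for groups (Ol'shanskii~\cite{Olsh}) and for Lie algebras in positive characteristic (Vaughan-Lee~\cite{VL}, Drensky~\cite{Dren74}). For the operad $\Lie$ in characteristic zero the problem is open \cite[Problem~8.9]{Dren}, and to our knowledge so are its Jordan and Poisson versions.

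We do not solve these problems. We find how long the chains of ideals are that any positive solution has to control, and we settle the question completely for ideals generated by multilinear monomials. Recall that $\eps$ is the limit of the ordinals $\omega,\omega^\omega,\omega^{\omega^\omega},\ldots$. Our results are as follows.

\begin{itemize}
\item Over any field there is a chain of varieties of solvable Lie algebras of order type~$\eps$. Its members are already distinguished by identities in two variables (Corollary~\ref{chain}).
\item The ideals generated by multilinear Lie monomials form an ordered set of length exactly~$\eps$. So do the verbal subgroups of a free group generated by outer commutator words (Theorem~\ref{length}).
\item The finite basis theorem for these identities, in Lie algebras or in groups, is equivalent over the system $\ACA$ of arithmetical comprehension to the well-foundedness of~$\eps$. The Specht property for Lie, Jordan, Poisson, Leibniz or Malcev algebras implies that well-foundedness, so it is unprovable in~$\ACA$ (Theorem~\ref{strength}).
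\item For every $k$, a sufficiently long list of multilinear Lie monomials of degrees at most $k,k+1,k+2,\ldots$ contains a consequence of the preceding ones. This statement is true, and Peano arithmetic does not prove it (Theorem~\ref{finite}).
\end{itemize}

The closest earlier results concern much smaller ordinals. Simpson~\cite{Simpson} showed that Hilbert's basis theorem is equivalent to the well-foundedness of~$\omega^\omega$, and that Robson's noncommutative version corresponds to~$\omega^{\omega^\omega}$. Hatzikiriakou and Simpson~\cite{HS} obtained $\omega^\omega$ for the ideals of the group algebra of the infinite symmetric group. Bavula~\cite{Bavula} found Lie algebras of triangular derivations whose ideals form well-ordered chains of length below~$\omega^\omega$. All these ordinals are within the reach of~$\ACA$.

The finite basis theorem for commutator identities is itself old. It follows from Higman's theorem on trees, and a chain condition for subgroups built from commutators and powers is one of the applications in his paper~\cite{Higman}. That binary trees have ordinal~$\eps$ is due to de Jongh and Schmidt~\cite{Schmidt}. These results give our upper bounds. They give no lower bound, since the Jacobi identity and linear combinations produce many consequences that do not come from embeddings of trees. The new point is that these additional consequences do not lower the ordinal.

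To prove this we need a notion of leading term that survives all substitutions. The admissible orderings of~\cite{DK} compare arities first and are not invariant under the symmetric groups. We use instead a symmetric weight function with ordinal values. It comes from iterating the Magnus embedding into a wreath product, in the form given by Shmel'kin~\cite{Shm} for Lie algebras, and from weighting Poincar\'e--Birkhoff--Witt monomials by the nested multiset ordering~\cite{DM}. A commutator of two elements is then heavier than their product in the enveloping algebra, so straightening only produces heavier terms.

\subsection{Outline of the paper}
Section~\ref{prelim} fixes the notation and states the results on trees and ordinals that we use. In Section~\ref{valuation} we construct the valuation and the monomials that realise long chains. Section~\ref{appl} transfers these chains to groups and to other classes of algebras, and proves the theorems on length and unprovability. Section~\ref{further} lists some open questions.

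\section{Identities, trees and ordinals}\label{prelim}

\subsection{Commutator identities}
Let $\k$ be a field, and let $F$ be the free Lie algebra over~$\k$ on a countably infinite set~$X$. A \emph{T-ideal} is an ideal of~$F$ stable under all endomorphisms. An element is a \emph{consequence} of a subset of~$F$ if it lies in the T-ideal generated by that subset. In characteristic zero, T-ideals correspond to ideals of the operad~$\Lie$. For groups, the same role is played by verbal subgroups of the free group on~$X$.

A \emph{commutator monomial} is a Lie monomial in which no variable is repeated. Up to renaming the variables, it is the same thing as a planar binary tree. The same tree defines a group word, called an \emph{outer commutator word}.

\begin{example}
Let $\delta_0$ be a variable, and let $\delta_{j+1}=[\delta_j',\delta_j]$, where $\delta_j'$ is a copy of $\delta_j$ in new variables. The identity $\delta_j=0$ defines solvability of derived length at most~$j$.
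\end{example}

\begin{definition}
The \emph{embedding order} on planar binary trees is defined recursively. A single leaf embeds in every tree. A tree $s=[s_0,s_1]$ embeds in $t=[t_0,t_1]$ if $s$ embeds in $t_0$ or in~$t_1$, or if $s_0$ embeds in~$t_0$ and $s_1$ embeds in~$t_1$. A sequence of trees is \emph{bad} if no term embeds in a later one.
\end{definition}

\begin{proposition}\label{embed}
If $s$ embeds in $t$, then $t$ is a consequence of~$s$, both for Lie algebras and for groups.
\end{proposition}

\begin{proof}
For a Lie algebra $\g$, let $t(\g)$ be the span of the values of~$t$. If $t=[t_0,t_1]$, then $t(\g)=[t_0(\g),t_1(\g)]$. By induction $t(\g)$ is an ideal, contained in both $t_0(\g)$ and~$t_1(\g)$. Induction on the definition of embedding now gives $t(\g)\subset s(\g)$. For groups, replace spans by generated subgroups and ideals by normal subgroups.
\end{proof}

\begin{definition}
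Let $P$ be an ordered set with the ascending chain condition and a least element~$0$. For $I\in P$, put $\len(I)=\sup\{\len(J)+1\colon J>I\}$. The \emph{length} of~$P$ is the ordinal~$\len(0)$.
\end{definition}

\subsection{Ordinals}
Put $\tau_0=1$ and $\tau_{j+1}=\omega^{\tau_j}$, so that $\eps=\sup\tau_j$. Every $\alpha<\tau_{j+1}$ has a unique Cantor normal form
$$
\alpha=\omega^{\alpha_1}+\ldots+\omega^{\alpha_k},\qquad \tau_j>\alpha_1\ge\ldots\ge\alpha_k,\quad k\ge0.
$$
Its \emph{norm} is defined recursively by $N(\alpha)=\sum_i(1+N(\alpha_i))$. Induction shows that $N(\alpha)\le j$ implies $\alpha<\tau_j$.

The \emph{natural sum} $\alpha\ns\beta$ is obtained by merging the terms of the two normal forms. It is commutative, associative, and strictly increasing in each argument. We shall use the inequality
\begin{equation}\label{merge}
\omega^\gamma>\omega^\alpha\ns\omega^\beta\qquad\text{whenever }\gamma>\max(\alpha,\beta).
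\end{equation}

We refer to~\cite{SOSOA} for the systems $\RCA$ and $\ACA$ of second order arithmetic. The first is the usual weak base theory. The second is a conservative extension of Peano arithmetic~$\PA$. For $\alpha\le\eps$, the statement $\WO(\alpha)$ says that there is no infinite descending sequence of Cantor normal forms below~$\alpha$. We use the following known results.

\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] \textup{(de Jongh, Schmidt~\cite{Schmidt}; see \cite{Freund1} and \cite[Sect.~6]{Freund2}.)} There is a map $r$ from nonempty finite bad sequences of planar binary trees to~$\eps$ which strictly decreases when a sequence is extended. The system $\ACA$ proves that $\WO(\eps)$ excludes infinite bad sequences.
\item[(ii)] \textup{(Gentzen~\cite{Gentzen}; see \cite[Sect.~IX.5]{SOSOA}.)} The system $\ACA$ does not prove $\WO(\eps)$.
\item[(iii)] \textup{(Weiermann~\cite{Weiermann}, refining a theorem of H.~Friedman.)} Let $\lambda(i)$ be the number of binary digits of~$i$. Then $\PA$ does not prove the following: for every $K$ there is $M$ such that every sequence $\eps>\alpha_0>\ldots>\alpha_n$ with $N(\alpha_i)\le K+\lambda(i)^2$ for all~$i$ has $n<M$.
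\end{itemize}
\end{theorem}

\section{An ordinal valuation on the free Lie algebra}\label{valuation}

Throughout this section the field $\k$ is arbitrary.

\subsection{Iterated wreath products}
Let $L_0=M_0$ be the abelian Lie algebra with basis $e_{0,x}$, $x\in X$. Given $L_j$, let $M_{j+1}$ be the free left $U(L_j)$-module with basis $e_{j+1,x}$, $x\in X$, and put
$$
L_{j+1}=L_j\ltimes M_{j+1},
$$
where $M_{j+1}$ is an abelian ideal. Thus $L_j=M_0\oplus\ldots\oplus M_j$ as a vector space, and $L_j$ is both a subalgebra and a quotient of~$L_{j+1}$.

Define homomorphisms $\mu_j\colon F\to L_j$ by
$$
\mu_j(x)=e_{0,x}+\ldots+e_{j,x}.
$$
They are compatible with the projections $L_{j+1}\to L_j$. Hence every $f\in F$ has components $f_j\in M_j$ with $\mu_j(f)=f_0+\ldots+f_j$. The components of a commutator are
\begin{equation}\label{fox}
[f,g]_0=0,\qquad [f,g]_j=\mu_{j-1}(f)\,g_j-\mu_{j-1}(g)\,f_j\quad(j\ge1).
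\end{equation}

\subsection{Weights}
We now choose a basis $B_j$ of each $M_j$, and assign to every $b\in B_j$ an ordinal weight $|b|<\tau_j$. The basis $B_0$ consists of the elements $e_{0,x}$, all of weight~$0$.

Suppose that $B_0,\ldots,B_j$ have been chosen, and order their union linearly in any way. By the PBW theorem, the ordered products $b_1\cdots b_k$ of elements of that union form a basis of~$U(L_j)$. Put
$$
\|b_1\cdots b_k\|=\omega^{|b_1|}\ns\ldots\ns\omega^{|b_k|}<\tau_{j+1}.
$$
Let $B_{j+1}$ consist of the elements $b_1\cdots b_k\,e_{j+1,x}$, with the weights
$$
|b_1\cdots b_k\,e_{j+1,x}|=\tau_j+\|b_1\cdots b_k\|.
$$
These weights lie in the interval $[\tau_j,\tau_{j+1})$.

For a nonzero element of $L_j$ or of $U(L_j)$, its weight is the \emph{smallest} weight of a basis element that occurs in it. The weight of zero is~$\infty$. In particular, a nonzero $a\in L_j$, viewed in $U(L_j)$, has $\|a\|=\omega^{|a|}$.

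\begin{proposition}\label{pbw}
For every $j$ the following hold.
\begin{itemize}
\item[(i)] Any two basis elements $b,b'$ of $L_j$ satisfy $|[b,b']|>\max(|b|,|b'|)$.
\item[(ii)] Any nonzero $u,v\in U(L_j)$ satisfy $\|uv\|=\|u\|\ns\|v\|$. In particular, $uv\ne0$.
\end{itemize}
\end{proposition}

\begin{proof}
Statement (i) is trivial for $j=0$. We show that (i) implies (ii) for the same~$j$, and that (i) and (ii) for $j$ imply (i) for~$j+1$.

Give any word $b_1\cdots b_k$ in the basis elements, ordered or not, the weight $\omega^{|b_1|}\ns\ldots\ns\omega^{|b_k|}$. Interchanging two adjacent letters $b,b'$ changes the corresponding element of $U(L_j)$ by a combination of shorter words. In each of them, $bb'$ is replaced by one letter occurring in $[b,b']$. By (i) and~\eqref{merge}, these words have strictly larger weight. Induction on the length and on the number of inversions shows that every word equals its ordered rearrangement plus a combination of ordered words of strictly larger weight.

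Let $u_0$ and $v_0$ be the parts of $u$ and $v$ of smallest weight, regarded as commutative polynomials in the basis elements. Their product is a nonzero polynomial, all of whose terms have weight $\|u\|\ns\|v\|$. By the previous paragraph and the strict monotonicity of the natural sum, all other contributions to $uv$ have larger weight. This proves~(ii).

For (i) in $L_{j+1}$, recall that $M_{j+1}$ is abelian. So we only need to consider $b\in L_j$ and $b'=u\,e_{j+1,x}$. By~(ii),
$$
|[b,b']|=\tau_j+(\omega^{|b|}\ns\|u\|)>|b'|\ge\tau_j>|b|.\qedhere
$$
\end{proof}

Apply part (ii) to each coordinate of the free module $M_{j+1}$. We find that for nonzero $u\in U(L_j)$ and $m\in M_{j+1}$,
\begin{equation}\label{action}
|m|=\tau_j+\beta\quad\Longrightarrow\quad|um|=\tau_j+(\|u\|\ns\beta).
\end{equation}

\begin{proposition}\label{endo}
Choose arbitrary elements $m_{j,x}\in M_j$ for $j\le l$ and $x\in X$. There is an endomorphism $\Phi$ of $L_l$ with $\Phi(e_{j,x})=m_{j,x}$, and $|\Phi(a)|\ge|a|$ for all $a\in L_l$.
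\end{proposition}

\begin{proof}
On $L_0$ both claims are clear. Suppose that $\Phi$ is defined on~$L_j$, and hence on $U(L_j)$. Put $\Phi(u\,e_{j+1,x})=\Phi(u)\,m_{j+1,x}$. This is compatible with the action of $L_j$ on $M_{j+1}$, so it extends $\Phi$ to an endomorphism of~$L_{j+1}$.

It suffices to check the inequality for $a=b_1\cdots b_k\,e_{j+1,x}$. If $\Phi(a)\ne0$, then Proposition~\ref{pbw} and~\eqref{action} give
$$
|\Phi(a)|\ge\tau_j+\bigl(\omega^{|\Phi(b_1)|}\ns\ldots\ns\omega^{|\Phi(b_k)|}\bigr).
$$
This is at least $|a|$ by the induction hypothesis.
\end{proof}

\subsection{The valuation}

\begin{definition}
The \emph{level} of $f\in F$ is the smallest $j$ with $f_j\ne0$. For that~$j$, we put $\nu(f)=|f_j|$. If all components of $f$ vanish, its level and $\nu(f)$ are both~$\infty$.
\end{definition}

The weights in $M_j$ are smaller than those in $M_{j+1}$. Hence $|\mu_l(f)|=\nu(f)$ if the level of $f$ is at most~$l$. Otherwise $\mu_l(f)=0$ and $\nu(f)\ge\tau_l$.

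\begin{theorem}\label{val}
The map $\nu\colon F\to\eps\cup\{\infty\}$ has the following properties.
\begin{itemize}
\item[(i)] For every $\alpha$, the sets $F_{\ge\alpha}=\{f\colon\nu(f)\ge\alpha\}$ and $F_{>\alpha}=\{f\colon\nu(f)>\alpha\}$ are T-ideals, and they are graded by degree. In particular, $\nu$ is invariant under permutations of the variables.
\item[(ii)] If $f$ and $g$ have level at least $j$, then $[f,g]$ has level at least $j+1$.
\item[(iii)] Suppose that $g$ has level $j+1$, that $\nu(g)=\tau_j+\beta$, and that $f$ has level at most~$j$. Then $[f,g]$ has level $j+1$, and
$$
\nu([f,g])=\tau_j+(\omega^{\nu(f)}\ns\beta).
$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) These sets are clearly subspaces. They are ideals by Proposition~\ref{pbw}(i), applied in $L_l$ for large~$l$. Give each $e_{j,x}$ degree~$1$. Then the maps $\mu_l$ preserve degrees and the bases $B_j$ are homogeneous, so our ideals are graded.

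Let $\varphi$ be an endomorphism of~$F$. Apply Proposition~\ref{endo} to the elements $m_{j,x}=\varphi(x)_j$. The homomorphisms $\Phi\mu_l$ and $\mu_l\varphi$ agree on~$X$, so they coincide. Therefore $|\mu_l(\varphi(f))|\ge|\mu_l(f)|$ for all~$l$, and $\nu(\varphi(f))\ge\nu(f)$.

(ii) By~\eqref{fox}, all components of $[f,g]$ with indices at most $j$ vanish.

(iii) We have $\mu_j(g)=0$. So $\mu_j([f,g])=0$, and~\eqref{fox} gives $[f,g]_{j+1}=\mu_j(f)\,g_{j+1}$. Now use~\eqref{action} and the equality $\|\mu_j(f)\|=\omega^{\nu(f)}$.
\end{proof}

\subsection{Monomials indexed by ordinals}
Fix two distinct variables $x,y$. Put $c_0=y$ and $c_{j+1}=[c_j,[x,c_j]]$. These monomials will replace $\delta_j$ when only two variables are allowed.

\begin{proposition}\label{cores}
Both $\delta_j$ and $c_j$ have level exactly~$j$.
\end{proposition}

\begin{proof}
Their levels are at least $j$ by Theorem~\ref{val}(ii). We may assume that $\delta_0=y$, so that $y$ occurs in $\delta_j$ and not in~$\delta_j'$. For $m\ge1$, let $\partial_mf\in U(L_{m-1})$ be the coefficient of $e_{m,y}$ in~$f_m$.

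We prove by induction on $j$ that the levels equal~$j$, and that $\partial_m\delta_j$ and $\partial_mc_j$ are nonzero for all $m\ge\max(j,1)$. For $j=0$ the levels are~$0$ and these coefficients equal~$1$.

Let $m\ge j+1$. Since $\partial_m\delta_j'=0$, formula~\eqref{fox} gives
$$
\partial_m\delta_{j+1}=\mu_{m-1}(\delta_j')\,\partial_m\delta_j.
$$
The first factor is nonzero because $\delta_j'$ has level $j\le m-1$. So the product is nonzero.

Next, put $a=\mu_{m-1}(c_j)$ and $z=\mu_{m-1}(x)$. Both are nonzero. Applying~\eqref{fox} twice, we get
$$
\partial_mc_{j+1}=(az-[z,a])\,\partial_mc_j.
$$
The first factor is nonzero, since $az$ has degree exactly~$2$ in the usual PBW filtration. So this product is nonzero too. Taking $m=j+1$ shows that $\delta_{j+1}$ and $c_{j+1}$ have level~$j+1$.
\end{proof}

\begin{definition}
For $l\ge0$ and $\alpha<\tau_l$, we define a commutator monomial $w_{l,\alpha}$ recursively. Put $w_{0,0}=\delta_0$. For $\alpha=\omega^{\alpha_1}+\ldots+\omega^{\alpha_k}<\tau_{l+1}$ in Cantor normal form, put
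$$
w_{l+1,\alpha}=[w_{l,\alpha_1},[w_{l,\alpha_2},\ldots,[w_{l,\alpha_k},\delta_{l+1}]\ldots]],
$$
where the factors are written in disjoint sets of variables. The monomials $v_{l,\alpha}$ in $x$ and $y$ are defined by the same recursion, with $c_j$ in place of $\delta_j$ and without renaming.
\end{definition}

\begin{theorem}\label{mono}
Let $l\ge0$.
\begin{itemize}
\item[(i)] All $w_{l,\alpha}$ and $v_{l,\alpha}$ have level~$l$. The maps $\alpha\mapsto\nu(w_{l,\alpha})$ and $\alpha\mapsto\nu(v_{l,\alpha})$ are strictly increasing on~$\tau_l$.
\item[(ii)] The monomial $w_{l,\alpha}$ is not a consequence of $\delta_{l+1}$ together with all the $w_{l,\beta}$ for $\alpha<\beta<\tau_l$. The same holds for the monomials~$v_{l,\alpha}$.
\item[(iii)] We have $\deg w_{l,\alpha}\le2^l(N(\alpha)+1)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We use induction on $l$, the case $l=0$ being trivial. Put $h(\alpha)=\nu(w_{l,\alpha})$. By Proposition~\ref{cores} we may write $\nu(\delta_{l+1})=\tau_l+\kappa$ with $\kappa<\tau_{l+1}$. Applying Theorem~\ref{val}(iii) $k$ times, we find that $w_{l+1,\alpha}$ has level $l+1$, and that
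$$
\nu(w_{l+1,\alpha})=\tau_l+\Bigl(\kappa\ns\bigl(\omega^{h(\alpha_1)}+\ldots+\omega^{h(\alpha_k)}\bigr)\Bigr).
$$
Cantor normal forms are compared lexicographically, and $h$ is strictly increasing. So the right-hand side is strictly increasing in~$\alpha$. The argument for $v_{l,\alpha}$ is identical.

(ii) Let $\gamma=\nu(w_{l,\alpha})<\tau_l$. The T-ideal $F_{>\gamma}$ contains $\delta_{l+1}$ and every $w_{l,\beta}$ with $\beta>\alpha$, but it does not contain~$w_{l,\alpha}$. The same argument applies to~$v_{l,\alpha}$.

(iii) The case $l=0$ is clear. By induction,
$$
\deg w_{l+1,\alpha}\le2^{l+1}+2^l\sum_i(N(\alpha_i)+1)=2^{l+1}+2^lN(\alpha).\qedhere
$$
\end{proof}

\begin{example}
The monomial $w_{1,m}$ is the identity of nilpotency of degree $m+2$, and $\nu(w_{1,m})=m+2$. Formula~\eqref{fox} gives $\nu(\delta_2)=\omega^2+1$. For $\alpha=\omega^{m_1}+\ldots+\omega^{m_k}<\omega^\omega$, we obtain
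$$
\nu(w_{2,\alpha})=\omega^{m_1+2}+\ldots+\omega^{m_k+2}+\omega^2+1.
$$
Thus one long commutator applied to $\delta_2$ outweighs any number of shorter ones.
\end{example}

\begin{corollary}\label{chain}
Over any field there is a strictly increasing chain of varieties of solvable Lie algebras of order type~$\eps$, any two members of which are distinguished by an identity in two variables.
\end{corollary}

\begin{proof}
Let $S\subset\eps$ be the set of ordinal values of $\nu$ on the subalgebra generated by $x$ and~$y$. By Theorem~\ref{mono}(i), it contains a copy of every~$\tau_l$, so its order type is~$\eps$. Take the varieties defined by $F_{\ge\alpha}$ for $\alpha\in S$. They are solvable because $\delta_{l+1}\in F_{\ge\alpha}$ for $\alpha<\tau_l$. An element in $x,y$ of value~$\alpha$ is an identity of the $\alpha$-th variety and of no later one.
\end{proof}

\section{Applications}\label{appl}

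\subsection{Groups and other classes of algebras}
To a commutator monomial $w$ we attach a multilinear Jordan monomial $w^\sharp$. A variable is left unchanged, and
$$
[a,b]^\sharp=(a^\sharp p)(b^\sharp q),
$$
where $p$ and $q$ are new variables.

\begin{proposition}\label{transfer}
Let $\k=\Q$, $l\ge1$ and $\alpha<\tau_l$.
\begin{itemize}
\item[(i)] In groups, the outer commutator word $w_{l,\alpha}$ is not a consequence of the words $w_{l,\beta}$ with $\alpha<\beta<\tau_l$.
\item[(ii)] In Jordan algebras, $w_{l,\alpha}^\sharp$ is not a consequence of the monomials $w_{l,\beta}^\sharp$ with $\alpha<\beta<\tau_l$.
\item[(iii)] In Poisson, Leibniz and Malcev algebras, $w_{l,\alpha}$ is not a consequence of the monomials $w_{l,\beta}$ with $\alpha<\beta<\tau_l$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $w=w_{l,\alpha}$, $n=\deg w$ and $\gamma=\nu(w)$. Take the quotient of $F$ by the sum of $F_{>\gamma}$ and all components of degree greater than~$n$. Let $\g$ be the subalgebra of that quotient generated by the variables $x_1,\ldots,x_n$ of~$w$. It is finite-dimensional and nilpotent. By Theorems~\ref{val} and~\ref{mono}, it satisfies all the identities $w_{l,\beta}$ with $\beta>\alpha$. Since $F_{>\gamma}$ is graded, we have $w(x_1,\ldots,x_n)\ne0$ in~$\g$.

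(i) Let $G=\exp\g$ be the group given by the Baker--Campbell--Hausdorff formula. For ideals $I,K$ of~$\g$, that formula shows that the group commutator of elements of $\exp I$ and $\exp K$ lies in $\exp[I,K]$. By induction, the values in $G$ of an outer commutator word $t$ lie in $\exp t(\g)$. So all the words $w_{l,\beta}$ with $\beta>\alpha$ are laws of~$G$.

The logarithm of $w(\exp x_1,\ldots,\exp x_n)$ equals $w(x_1,\ldots,x_n)$ plus terms of degree greater than~$n$. Those terms vanish in~$\g$, so $w$ is not a law of~$G$.

(iii) The algebra $\g$ is both a Leibniz and a Malcev algebra. Also, $\Q1\oplus\g$ is a Poisson algebra, with $\g\cdot\g=0$ and with $1$ central for the bracket. The values on it of any commutator monomial $t$ of degree at least~$2$ span~$t(\g)$. This proves (iii).

(ii) For a Poisson algebra $P$, Kantor's theorem~\cite{Kantor,KM} says that $P\oplus P\xi$ is a Jordan superalgebra with even part $P$ and odd part~$P\xi$. Its products are
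$$
a\bullet b=ab,\qquad a\bullet b\xi=a\xi\bullet b=(ab)\xi,\qquad a\xi\bullet b\xi=\{a,b\}.
$$
Take $P=\Q1\oplus\g$, and consider the subalgebra $\g\oplus\Q\xi\oplus\g\xi$. Its only nonzero products are $a\bullet\xi=\xi\bullet a=a\xi$ and $a\xi\bullet b\xi=[a,b]$, for $a,b\in\g$. Let $E=E_0\oplus E_1$ be the Grassmann algebra. The Grassmann envelope
$$
J=(E_0\otimes\g)\oplus\bigl(E_1\otimes(\Q\xi\oplus\g\xi)\bigr)
$$
is an ordinary Jordan algebra.

For an ideal $I$ of $\g$, put $\widehat I=(E_0\otimes I)\oplus(E_1\otimes I\xi)$. The multiplication table shows that $\widehat I$ is an ideal of~$J$, and that
$$
J\cdot J\subset\widehat\g,\qquad \widehat I\cdot\widehat K\subset\widehat{[I,K]}.
$$
We claim that for a commutator monomial $t=[a,b]$, all values of $t^\sharp$ lie in $\widehat{t(\g)}$. Indeed, the values of $a^\sharp p$ lie in $\widehat{a(\g)}$. If $a$ is a variable, this is the first inclusion above; otherwise it follows by induction, because $\widehat{a(\g)}$ is an ideal. The same holds for~$b$, and the second inclusion proves the claim. Hence $J$ satisfies all the identities $w_{l,\beta}^\sharp$ with $\beta>\alpha$.

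Finally, in $w^\sharp$ substitute $1\otimes x_i$ for~$x_i$. For the $2n-2$ new variables substitute $\theta_i\otimes\xi$, where the $\theta_i$ are distinct Grassmann generators. The result is
$$
\pm\,\theta_1\cdots\theta_{2n-2}\otimes w(x_1,\ldots,x_n)\ne0.\qedhere
$$
\end{proof}

\subsection{Ordinal length}

\begin{theorem}\label{length}
Each of the following ordered sets satisfies the ascending chain condition and has length exactly~$\eps$:
\begin{itemize}
\item[(i)] the T-ideals of $F$ generated by sets of commutator monomials, over any field;
\item[(ii)] the verbal subgroups of the free group on $X$ generated by sets of outer commutator words.
\end{itemize}
\end{theorem}

\begin{proof}
We use the word ``ideal'' for members of either set. An infinite strictly ascending chain would give a sequence of trees, none of which is a consequence of the earlier ones. By Proposition~\ref{embed} that sequence would be bad, contrary to Theorem~\ref{known}(i).

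For the upper bound, let $s$ be a nonempty finite bad sequence whose terms belong to an ideal~$I$. We claim that $\len(I)\le r(s)$, and argue by induction on~$r(s)$. An ideal $J\supsetneq I$ contains a tree $t\notin I$. By Proposition~\ref{embed}, appending $t$ to $s$ gives a bad sequence~$s'$. Hence $\len(J)\le r(s')<r(s)$, which proves the claim. Every nonzero ideal contains a tree, so its length is less than~$\eps$. Therefore $\len(0)\le\eps$.

For the lower bound, fix $l\ge1$. Let $I_\alpha$ be the ideal generated by the $w_{l,\beta}$ with $\alpha\le\beta<\tau_l$. By Theorem~\ref{mono}(ii) and Proposition~\ref{transfer}(i), we have $I_\alpha\supsetneq I_\beta$ for $\alpha<\beta$. By induction, $\len(I_\alpha)\ge\alpha$. Thus $\len(0)\ge\tau_l$ for all~$l$.
\end{proof}

\subsection{Logical strength}
From now on $\k=\Q$. We say that a class of identities has the \emph{finite basis property} if every infinite sequence in that class has a term which is a consequence of the preceding terms. For the class of all identities of algebras of a given type, this is the \emph{Specht property}.

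\begin{theorem}\label{strength}
Over $\RCA$, each of the following statements implies $\WO(\eps)$.
\begin{itemize}
\item[(a)] Commutator monomials have the finite basis property in Lie algebras.
\item[(b)] Outer commutator words have the finite basis property in groups.
\item[(c)] For every $l$, the identities in two variables have the finite basis property in solvable Lie algebras of derived length at most~$l$.
\item[(d)] The Specht property holds for at least one of the following types of algebras: Lie, Jordan, Poisson, Leibniz, Malcev.
\end{itemize}
Consequently, none of these statements is provable in~$\ACA$. Statements \textup{(a)} and \textup{(b)} are true, and over $\ACA$ each of them is equivalent to~$\WO(\eps)$.
\end{theorem}

\begin{proof}
We first check that Theorem~\ref{mono} and Proposition~\ref{transfer} are provable in~$\RCA$. Their proofs treat ordinals only as Cantor normal forms and take minima only over finite sets. So they do not use well-foundedness.

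A proposed derivation of one identity from others involves finitely many variables and degrees up to some~$n$. For those variables, the quotient of $L_l$ by its components of degree greater than~$n$ is finite-dimensional. Its multiplication table and weights are obtained from those for $L_{l-1}$ by the straightening procedure of Proposition~\ref{pbw}. So they are primitive recursive, uniformly in $l$, $n$ and the variables. For the monomials of level~$l$, only the maps $f\mapsto|\mu_j(f)|$ with $j\le l$ are needed, and these are primitive recursive as well.

All the inductions in those proofs are on natural numbers: the level, the length of a word, the number of inversions, or the size of a tree. They are applied to $\Pi^0_1$ statements, and such induction is available in~$\RCA$. The algebras and the group in Proposition~\ref{transfer} are given by explicit finite data, since finitely many Grassmann generators suffice.

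Now suppose that $\alpha_0>\alpha_1>\ldots$ is an infinite descending sequence below~$\eps$. Choose $l\ge1$ with $\alpha_0<\tau_l$. The sequences
$$
(w_{l,\alpha_i})_{i\ge0},\qquad(v_{l,\alpha_i})_{i\ge0},\qquad(w^\sharp_{l,\alpha_i})_{i\ge0}
$$
exist by recursive comprehension. By Theorem~\ref{mono}(ii) and Proposition~\ref{transfer}, no term of any of them is a consequence of the preceding ones in the relevant class. For the second sequence this remains true modulo~$\delta_{l+1}$. Thus each of (a)--(d) fails.

Unprovability in $\ACA$ follows from Theorem~\ref{known}(ii). Conversely, assume $\WO(\eps)$ and argue in~$\ACA$. By Theorem~\ref{known}(i), in any infinite sequence of trees some term embeds in a later one. Proposition~\ref{embed} then gives (a) and~(b).
\end{proof}

\begin{remark}
\begin{enumerate}
\item The conclusion does not depend on how the Specht property is phrased. In the proof above, pass to a subsequence of strictly increasing degrees. The T-ideal that it generates then exists as a set in~$\RCA$, and it is not finitely generated.
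\item Whether a multilinear polynomial over $\Q$ follows from other such polynomials is a question of linear algebra over~$\Q$. So for Lie and Jordan algebras, for instance, nothing changes if $\Q$ is replaced by another countable field of characteristic zero.
\item The system $\ACA$ proves Dickson's lemma, Hilbert's basis theorem and Higman's lemma on words; see~\cite{Simpson}. Theorem~\ref{strength} therefore excludes any positive solution that uses only these tools and arithmetical reasoning. It does not exclude a solution in ordinary mathematics. For a fixed derived length $l+1$, our argument yields only $\WO(\tau_l)$, which $\ACA$ does prove.
\end{enumerate}
\end{remark}

\subsection{A finite form}

\begin{theorem}\label{finite}
The following statement is true, but it is not provable in~$\PA$.
\begin{quote}
For every $k$ there is $M$ with this property: if $t_0,\ldots,t_M$ are commutator monomials with $\deg t_i\le k+i$, then some $t_j$ is a consequence of $t_0,\ldots,t_{j-1}$ in Lie algebras over~$\Q$.
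\end{quote}
The same holds for outer commutator words in groups.
\end{theorem}

\begin{proof}
Fix $k$, and consider the finite sequences of planar binary trees that satisfy the degree bound and in which no term follows from the preceding ones. Ordered by extension, they form a finitely branching tree. It has no infinite branch by Theorem~\ref{strength}, so it is finite by K\"onig's lemma. Hence the statement is true.

We show in $\PA$ that the statement implies the assertion in Theorem~\ref{known}(iii). Theorem~\ref{mono} and Proposition~\ref{transfer} are available in~$\PA$, by the proof of Theorem~\ref{strength}.

Given $K$, put $l=K+1$. Since $\lambda(i)^2$ grows more slowly than~$i$, we can compute $k$ such that
$$
2^l(K+\lambda(i)^2+1)\le k+i\qquad\text{for all }i.
$$
Let $M$ be the number that the statement provides for this~$k$.

Consider a sequence $\alpha_0>\ldots>\alpha_n$ with $N(\alpha_i)\le K+\lambda(i)^2$. We have $N(\alpha_0)\le l$, so $\alpha_0<\tau_l$. Put $t_i=w_{l,\alpha_i}$. By Theorem~\ref{mono}(iii), $\deg t_i\le k+i$. By Theorem~\ref{mono}(ii), or Proposition~\ref{transfer}(i) in the case of groups, no $t_j$ is a consequence of the preceding terms. Hence $n<M$. So a proof of our statement in $\PA$ would contradict Theorem~\ref{known}(iii).
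\end{proof}

\section{Further directions}\label{further}

Whether the operad $\Lie$ is Noetherian in characteristic zero remains open. If it is, its lattice of ideals has length at least~$\eps$, by Corollary~\ref{chain}. It is natural to ask whether equality holds, that is, whether arbitrary identities give no longer chains than monomial ones.

For Lie algebras of derived length at most $l+1$, Theorem~\ref{mono} gives the lower bound~$\tau_l$ for the length. We do not know the exact value, even for commutator identities.

Kemer's theorem implies that the lattice of ideals of the associative operad has an ordinal length. Our construction does not apply to that operad, and we expect its length to be much smaller than~$\eps$. Determining it would give a precise measure of the difference between the associative and the Lie versions of the Specht problem.

\begin{thebibliography}{99}

\bibitem{Bavula} V.~V.~Bavula, \emph{Lie algebras of triangular polynomial derivations and an isomorphism criterion for their Lie factor algebras}, Izv. Math. \textbf{77} (2013), 1067--1104.

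\bibitem{DM} N.~Dershowitz, Z.~Manna, \emph{Proving termination with multiset orderings}, Comm. ACM \textbf{22} (1979), 465--476.

\bibitem{DK} V.~Dotsenko, A.~Khoroshkin, \emph{Gr\"obner bases for operads}, Duke Math. J. \textbf{153} (2010), 363--396.

\bibitem{Dren74} V.~Drensky, \emph{Identities in Lie algebras}, Algebra i Logika \textbf{13} (1974), 265--290.

\bibitem{Dren} V.~Drensky, \emph{Finite basis problem for varieties of algebraic systems}, arXiv:2602.18805.

\bibitem{Freund1} A.~Freund, \emph{A mathematical commitment without computational strength}, Rev. Symb. Log. \textbf{15} (2022); arXiv:2004.06915.

\bibitem{Freund2} A.~Freund, \emph{Unprovability in mathematics: a first course on ordinal analysis}, arXiv:2109.06258.

\bibitem{Gentzen} G.~Gentzen, \emph{Beweisbarkeit und Unbeweisbarkeit von Anfangsf\"allen der transfiniten Induktion in der reinen Zahlentheorie}, Math. Ann. \textbf{119} (1943), 140--161.

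\bibitem{HS} K.~Hatzikiriakou, S.~G.~Simpson, \emph{Reverse mathematics, Young diagrams, and the ascending chain condition}, J. Symb. Log. \textbf{82} (2017), 576--589.

\bibitem{Higman} G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{Iltyakov} A.~V.~Iltyakov, \emph{On finite basis of identities of Lie algebra representations}, Nova J. Algebra Geom. \textbf{1} (1992), 207--259.

\bibitem{Kantor} I.~L.~Kantor, \emph{Jordan and Lie superalgebras determined by a Poisson algebra}, Amer. Math. Soc. Transl. (2) \textbf{151} (1992), 55--80.

\bibitem{Kemer} A.~R.~Kemer, \emph{Finite basability of identities of associative algebras}, Algebra and Logic \textbf{26} (1987), 362--397.

\bibitem{KM} D.~King, K.~McCrimmon, \emph{The Kantor construction of Jordan superalgebras}, Comm. Algebra \textbf{20} (1992), 109--126.

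\bibitem{Olsh} A.~Yu.~Ol'shanskii, \emph{On the problem of a finite basis of identities in groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{34} (1970), 376--384.

\bibitem{Schmidt} D.~Schmidt, \emph{Well-partial orderings and their maximal order types}, Habilitationsschrift, Heidelberg, 1979.

\bibitem{Shm} A.~L.~Shmel'kin, \emph{Wreath products of Lie algebras and their application in the theory of groups}, Trudy Moskov. Mat. Obshch. \textbf{29} (1973), 247--260.

\bibitem{Simpson} S.~G.~Simpson, \emph{Ordinal numbers and the Hilbert basis theorem}, J. Symb. Log. \textbf{53} (1988), 961--974.

\bibitem{SOSOA} S.~G.~Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{VZ} A.~Ya.~Vais, E.~I.~Zelmanov, \emph{Kemer's theorem for finitely generated Jordan algebras}, Soviet Math. (Iz. VUZ) \textbf{33} (1989), no.~6, 38--47.

\bibitem{VL} M.~R.~Vaughan-Lee, \emph{Varieties of Lie algebras}, Quart. J. Math. Oxford (2) \textbf{21} (1970), 297--308.

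\bibitem{Weiermann} A.~Weiermann, \emph{An application of graphical enumeration to PA}, J. Symb. Log. \textbf{68} (2003), 5--16.

\end{thebibliography}

\end{document}
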